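\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\CO}{\mathcal O}\newcommand{\N}{\mathrm N}\newcommand{\e}{\mathbf e}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}\newcommand{\fl}{\mathfrak l}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Non-vanishing of central $L$-values in the full $2$-division tower of the Gross curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the Gross elliptic curve over the Hilbert class field $H$ of $\Q(\sqrt{-q})$, where $q\equiv7\bmod8$ is prime. For all $q\equiv 7\bmod16$, and all but finitely many $q\equiv15\bmod16$, we determine the order of vanishing at $s=1$ of the $L$-series of $A/H$ twisted by any character of finite order of $\mathrm{Gal}(H(A_{2^\infty})/H)$. The only zeros are those forced by the functional equation. This gives the Mordell--Weil rank of $A$ at every finite layer of the tower.
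\end{abstract}
\maketitle

\section{Introduction}

Let $q\equiv7\bmod 8$ be a prime, and put $K=\Q(\sqrt{-q})\subset\C$. Write $\CO$ for the ring of integers of $K$, $h$ for its class number, which is odd, and $H$ for its Hilbert class field. We have $2\CO=\fp\fp^*$. Let $A/H$ be the $\Q$-curve of Gross \cite{G}, with complex multiplication by $\CO$ and minimal discriminant $(-q^3)$. The actions on $A_{\fp^\infty}$ and $A_{\fp^{*\infty}}$ give an isomorphism
$$\mathcal G=\mathrm{Gal}(H(A_{2^\infty})/H)\simeq\Z_2^\times\times\Z_2^\times .$$
Thus a character of finite order of $\mathcal G$ is a pair $\nu=(\chi_1,\chi_2)$ of Dirichlet characters of $2$-power conductor. We call $\nu$ \emph{exceptional} if $\chi_1\chi_2=1$ and $\chi_1(-1)=-1$. The twisted $L$-series $L(A/H,\nu,s)$ is a product of $2h$ Hecke $L$-series of $K$. For exceptional $\nu$ each factor is self-dual of sign $-1$, and so vanishes at $s=1$.

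\begin{thm}\label{main}
There is an absolute constant $q_0$ with the following property. Assume that $q\equiv7\bmod16$, or that $q\equiv15\bmod16$ and $q>q_0$. Then $L(A/H,\nu,1)\neq0$ for every character $\nu$ of finite order of $\mathcal G$ which is not exceptional.
\end{thm}

\noindent The case $q\equiv7\bmod16$, $\chi_2=1$ is Theorem 1.1 of Coates and Li \cite{CL}, who leave open the primes $q\equiv15\bmod16$ even for $\chi_2=1$ (see also \cite[\S5]{L}). The case $\nu=1$ is due, for all $q$, to Rohrlich \cite{R1}. For fixed $q$, his theorems \cite{R3,R4} treat the one-variable families $\chi_1\chi_2=1$, $\chi_1=\chi_2$ and $\chi_2=1$, apart from an unspecified finite set of characters. Burungale and Kezuka \cite[Theorem 7.3]{BK} have recently removed the finite set in the anticyclotomic $\Z_2$-tower for a curve with complex multiplication by $\Q(\sqrt{-3})$. In Theorem \ref{main} both variables are free, and $q_0$ does not depend on $\nu$.

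We expect the conclusion to hold also for the finitely many primes $q\equiv15\bmod16$ below $q_0$, but we have not proved this. The constant $q_0$ is ineffective, because Siegel's theorem is used. For the exceptional characters no prime needs to be left out.

\begin{thm}\label{der}
For all primes $q\equiv7\bmod8$ and all exceptional $\nu$, the function $L(A/H,\nu,s)$ has a zero of order exactly $2h$ at $s=1$.
\end{thm}

\begin{cor}\label{rank}
Let $q$ be as in Theorem \ref{main}, and let $J$ be a finite extension of $H$ inside $H(A_{2^\infty})$. Then the $\Z$-rank of $A(J)$ is $2h$ times the number of exceptional characters of $\mathrm{Gal}(J/H)$. In particular, $A(H(A_{2^n}))$ has rank $2^{n-1}h$ for all $n\geq2$, and $A(J)$ is finite whenever $J$ lies in the compositum of $H$ with the $\Z_2^2$-extension of $K$.
\end{cor}

\noindent For the field $H(\sqrt{-1})$, compare \cite[Theorem 1.3]{CLL}. Our method also applies to the quadratic twists studied in \cite{CL}. Let $\mathcal R$ be the set of products of distinct primes which are $\equiv1\bmod4$ and inert in $K$, and let $A^{(R)}$ be the twist of $A$ by $H(\sqrt R)/H$.

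\begin{thm}\label{twist}
Assume that $q\equiv7\bmod16$, $R\in\mathcal R$ and $R\equiv1\bmod8$. Then $L(A^{(R)}/H,\nu,1)\ne0$ for all $\nu=(\chi,\chi^{-1})$ with $\chi(-1)=1$. In particular, $L(A^{(2R)}/H,1)\neq0$.
\end{thm}

\noindent For $\nu=1$ and any $R\in\mathcal R$, this is \cite[Theorem 1.3]{CL}, which Kezuka and Li \cite{KL} have extended to $q\equiv15\bmod16$.

\medskip

For $q\equiv7\bmod16$ the proof of Theorem \ref{main} is $2$-adic (\S3). It rests on a congruence modulo $4$ between the four branches of the two-variable $2$-adic $L$-function, in the spirit of Zhao's averaging over quadratic twists \cite{Z}. Theorem \ref{der} is proved in \S4, following the strategy of Miller and Yang \cite{MY}. The proof for large $q$ occupies \S\S5--7. It starts from Rohrlich's methods of averaging over Galois conjugates and applying Burgess's bound \cite{R1,R2,R3}. For some characters the two main terms of the average might cancel. In \S7 we show that vanishing would then force most small primes to be inert in $K$, and that this in turn rules out the cancellation.

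\section{Notation and preliminaries}

Put $\beta=i\sqrt q$, $\fq=\beta\CO$ and $\e(x)=\exp(2\pi ix)$. Let $\ve$ be the quadratic character of $\CO/\fq=\Z/q\Z$, and let $\chi_{-4}$, $\chi_8$ be the characters of $\Q(i)$, $\Q(\sqrt2)$. Label $\fp$ so that $\beta\equiv1\bmod\fp^2$, and fix an embedding $\overline\Q\to\C_2$ inducing $\fp$. Then $K\subset\Q_2$, and $\alpha\mapsto(\alpha,\bar\alpha)$ identifies $\CO\otimes\Z_2$ with $\Z_2^2$. We write $v$ for the valuation with $v(2)=1$.

Given $\nu=(\chi_1,\chi_2)$, put $\eta=\chi_1\chi_2$, and denote the conductors of $\chi_1,\chi_2,\eta$ by
$$Q=2^a,\qquad Q^*=2^b,\qquad M.$$
Put $\delta=1$ if $\eta$ is even, and $\delta=0$ if $\eta$ is odd. Let $\Phi(\nu)$ be the set of the $h$ primitive Hecke characters $\lambda$ of $K$ such that
$$\lambda(\alpha\CO)=\ve^\delta(\alpha)\chi_1(\alpha)\chi_2(\bar\alpha)\,\alpha\qquad\text{for }(\alpha,2q)=1.$$
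They have conductor $\ff=\fq^\delta\fp^a\fp^{*b}$, and differ from one another by ideal class characters, which we always denote by $\xi$. The Hecke character of $A/H$ is $\phi\circ \N_{H/K}$ for any $\phi\in\Phi(1)$. Hence an ideal of $H$ of norm $\alpha\CO$ has Artin symbol $\ve(\alpha)(\alpha,\bar\alpha)$ in $\mathcal G$, and Deuring's theorem gives
\begin{equation}\label{fact}
L(A/H,\nu,s)=\prod_{\lambda\in\Phi(\nu)}L(\lambda,s)\prod_{\lambda\in\Phi(\nu^{-1})}L(\bar\lambda,s).
\end{equation}
Each $L(\lambda,s)$ is the $L$-series of a newform of weight $2$ and level $N=q^{1+\delta}QQ^*$, whose character is trivial if $\eta=1$. Writing $W(\lambda)$ for its root number, we have, for all $X,Y>0$ with $XY=N$,
\begin{equation}\label{afe}
L(\lambda,1)=\sum_\fa\frac{\lambda(\fa)}{\N\fa}e^{-2\pi \N\fa/X}+W(\lambda)\sum_\fa\frac{\bar\lambda(\fa)}{\N\fa}e^{-2\pi \N\fa/Y}.
\end{equation}

\begin{lem}\label{gal}
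If $L(\lambda,1)=0$ for one $\lambda$ in $\bigcup_{t\ \mathrm{odd}}\Phi(\nu^t)$, then it vanishes for all of them. When $\nu$ is exceptional, the same is true of $L'(\lambda,1)$.
\end{lem}

\begin{proof}
As $h$ is odd, $\Phi(\nu^t)=\Phi(1)\chi^t$ for a Hecke character $\chi$ of $2$-power order. The elements of $\Phi(1)$ are conjugate over $K$, and the values of each generate an extension of degree $h$ (see \cite[\S15]{G}). This extension is linearly disjoint from $K(\mu_{2^\infty})$, whose Galois group over $K$ is $\Z_2^\times$. So all the characters in question are conjugate. Now the vanishing of the central value of a newform of weight $2$ is invariant under conjugation \cite[Theorem 1]{Shi}. For trivial character and sign $-1$, so is that of the derivative \cite[Corollary V.1.3]{GZ}.
\end{proof}

Let $g(\chi)=\sum_{x\bmod m}\chi(x)\e(x/m)$ be the Gauss sum of a character of conductor $m$. Let $\theta$ be the Hecke character of $2$-power order with $\theta(\alpha\CO)=\chi_1^8(\alpha)\chi_2^8(\bar\alpha)$.

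\begin{lem}\label{root}
Let $\lambda\in\Phi(\nu)$.
\begin{enumerate}
\item[(i)] There is $\zeta\in\mu_{2^\infty}$ such that $W(\lambda\theta^s\xi)=W(\lambda)\,\xi(\fp)^{a-b}\zeta^s\eta(t)^t$ for all $\xi$ and all $t=1+8s$.
\item[(ii)] If $a=b$ and $t$ is odd, all elements of $\Phi(\nu^t)$ have the same root number $W_t\in\mu_Q$, and
\begin{equation}\label{Wt}W_t=W_1^t\,\eta(t)^t.\end{equation}
If $\delta=1$, then $W_1=\eta(q)g(\chi_1)g(\chi_2)/Q$. In particular $W_1=\chi_1(-1)$ when $\eta=1$.
\item[(iii)] If $a=b$ and $4\le M\le Q/4$, then $W_{1+sM/2}=(-1)^sW_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an integral ideal $\fc$ prime to $2q$ with $\fq\ff\fc=\gamma\CO$. Hecke's formula \cite[\S3.8]{IK} is
$$W(\lambda)=\frac{\gamma}{i|\gamma|}\,\frac{\sqrt{\N\fc}}{\lambda(\fc)\sqrt{\N\ff}}\sum_{\alpha\in\fc/\fc\ff}\ve^\delta(\alpha)\chi_1(\alpha)\chi_2(\bar\alpha)\,\e(\mathrm{Tr}(\alpha/\gamma)).$$
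By the Chinese remainder theorem, this equals $w\lambda(\fc)^{-1}\chi_1(\gamma/Q)\chi_2(\bar\gamma/Q^*)G(\nu)$, where $w$ depends only on $\ff,\fc,\gamma$, and $G(\nu)=g(\chi_1)g(\chi_2)/\sqrt{QQ^*}$. There is just one prime above $2$ in $\Q(\mu_{2^\infty})$. So $G(\nu)$ is a unit all of whose conjugates have modulus $1$, that is, a root of unity. Applying the automorphism which raises roots of unity to the $t$-th power, we get $G(\nu^t)=\eta(t)^tG(\nu)^t$ whenever this automorphism fixes $\sqrt{QQ^*}$. This proves (i).

If $a=b$, take $\fc=\CO$, and $\gamma=Qq$ or $Q\beta$ according as $\delta=1$ or $0$. Since $\ve(2)=1$, we find $W_1=\eta(q)G(\nu)$ or $W_1=\chi_2(-1)\eta(\beta)G(\nu)$ respectively, and (ii) follows.

For (iii), we have
$$g(\chi_1)g(\chi_2)=\sum_{x,y\bmod Q}\chi_1(x)\eta(y)\e\Big(\frac{y(1+x)}Q\Big)=\frac QM\,g(\eta)\sum_{k\bmod M}\chi_1\Big(\frac{kQ}M-1\Big)\bar\eta(k).$$
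Now $\eta^{M/2}=1$. Also $\chi_1^{M/2}(kQ/M-1)=\chi_1(1+Q/2)=-1$ for odd $k$, because $4\mid Q/M$.
\end{proof}

\section{The two-variable $2$-adic $L$-function for $q\equiv7\bmod16$}

In this section $q\equiv7\bmod16$. Thus $\beta\equiv5\bmod8$ is a topological generator of $1+4\Z_2$. As $h$ is odd, exactly one $\phi\in\Phi(1)$ takes its values in $\Q_2$. Put $\varpi=\phi(\fp^*)=2/\phi(\fp)$. The following fact can also be read off from \cite[Corollary 9.12]{CL} and \cite[Corollary 2.5]{CLL}.

\begin{lem}\label{pi}
We have $\varpi\equiv3\bmod8$.
\end{lem}

\begin{proof}
Write $\varpi^{3h}=(x+y\beta)/2$. Then $x\equiv\varpi\bmod8$, $\ve(x)=1$ and $x^2+qy^2=2^{3h+2}$. Thus $y$ is odd and $2$ is a square modulo $y$. Hence $y^2\equiv1$ and $x^2\equiv9\bmod16$, so that $x\equiv\pm3\bmod8$. The equation also gives $(\frac q{|x|})=(\frac2{|x|})=-1$. Since $\ve(x)=1$, quadratic reciprocity gives $x\equiv3\bmod4$.
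\end{proof}

Let $\mathcal I$ be the ring of integers of $\C_2$, and let $\Omega_\infty\CO$ be the period lattice of a global minimal equation for $A$. We use the measures of \cite[Theorem II.4.12]{dS} (for $p=2$ see also \cite[\S2]{Mu}). For each integral ideal $\mathfrak g\neq\CO$ prime to $\fp$, there is an $\mathcal I$-valued measure $\mu(\mathfrak g)$ on the Galois group of the ray class field modulo $\mathfrak g\fp^\infty$, with the following two properties. First, if $\lambda$ has infinity type $(1,0)$ and conductor dividing $\mathfrak g\fp^\infty$, then
\begin{equation}\label{int}
\int\lambda\,d\mu(\mathfrak g)=\Omega_\fp\,\tau(\lambda)\Big(1-\frac{\lambda(\fp)}2\Big)\frac{L_{\mathfrak g}(\bar\lambda,1)}{\Omega_\infty}.
\end{equation}
Here $\Omega_\fp\in\mathcal I^\times$, the Euler factors at $\mathfrak g$ are omitted, and $\tau(\lambda)$ is non-zero, and equal to $1$ if $\lambda$ is unramified at $\fp$. Secondly, if $\mathfrak g\mid\mathfrak g'$, then $\mu(\mathfrak g')$ projects to $\prod(1-\mathrm{Frob}_\fl^{-1})\mu(\mathfrak g)$, where $\fl$ runs over the primes dividing $\mathfrak g'$ but not $\mathfrak g$. In particular we can pass to the limit and define $\mu(\mathfrak g\fp^{*\infty})$.

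Let $\rho_1,\rho_2$ be the $\Z_2^\times$-valued Galois characters which send the Artin symbol of $\fa$ to $\phi(\fa)$ and $\phi(\bar\fa)$. For any continuous character $\nu=(\chi_1,\chi_2)$, put $\lambda_\nu=\rho_1\cdot(\chi_1\circ\rho_1)(\chi_2\circ\rho_2)$. If $\nu$ has finite order, then $\lambda_\nu\in\Phi(\nu)$.

\begin{lem}\label{unit}
For $\lambda=\lambda_{(1,\chi_{-4})}$, which has conductor $\ff=\fp^{*2}$, the integral $\int\lambda\,d\mu(\ff)$ is a unit.
\end{lem}

\begin{proof}
By Lemma \ref{pi}, $1-\lambda(\fp)/2=1+\varpi^{-1}$ has valuation $2$. So we must show that $4L(\bar\lambda,1)/\Omega_\infty$ is a unit. Let $E_1^*(z,\mathcal L)$ be the Eisenstein--Kronecker series of weight $1$. It is odd and periodic, and differs from the Weierstrass zeta function by a real linear function. Since $(\CO/\ff)^\times=\{\pm1\}$, we have
$$L(\bar\lambda,1)/\Omega_\infty=\sum_\fc\lambda(\fc)^{-1}E_1^*(\Omega_\infty,\Omega_\infty\ff\fc^{-1}),$$
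where $\fc$ runs over integral ideals prime to $2$ representing the ideal classes.

The curve $\C/\Omega_\infty\ff\fc^{-1}$ is linked to $A$ by isogenies which preserve $dz$ and have \'etale reduction at our place above $\fp$. It therefore has a Weierstrass equation with good reduction there and invariant differential $dz$. The reduction of its coefficient $a_1$ is the Hasse invariant, which is the same as for $A$, and is non-zero because $A$ is ordinary. The point $P$ given by $z=\Omega_\infty$ has order $4$, and so has its reduction. Hence the slope $m$ of the tangent at $P$ is integral. The duplication formula gives $E_1^*(2P)-2E_1^*(P)=m+a_1/2$, and $E_1^*(2P)=0$. Thus $4E_1^*(P)\equiv a_1\bmod2$. As $\lambda(\fc)\in\Z_2^\times$, it follows that $4L(\bar\lambda,1)/\Omega_\infty$ reduces to $h$ times the Hasse invariant, which is non-zero.
\end{proof}

Put $u_i=\chi_i(\beta)$ and $u=u_1u_2$. For each of the four choices of the signs $(\chi_1(-1),\chi_2(-1))$, the integral $\int\lambda_\nu\,d\mu(\fq\fp^{*\infty})$ is given by a power series $F_{\pm\pm}(u_1,u_2)$ in $\Lambda=\mathcal I[[u_1-1,u_2-1]]$.

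\begin{prop}\label{branch}
There are units $U_1,\dots,U_5$ of $\Lambda$ such that
$$F_{-+}=(u-\beta^{-1})U_1,\quad F_{+-}=(u+\beta^{-1})U_2,\quad F_{--}=(u-1)U_3,\quad F_{++}=(u+1)U_4+4U_5.$$
\end{prop}

\begin{proof}
If $\eta$ is odd, then $\lambda_\nu$ is unramified at $\fq$, and $\lambda_\nu(\fq)=\chi_2(-1)u\beta$. The second property of the measures gives the first two formulae, with $U_1,U_2$ equal to $u^{-1}\int\lambda_\nu\,d\mu(\fp^{*\infty})$. By Lemma \ref{root}(ii) and \eqref{int}, $F_{--}(z,z^{-1})=0$ for all $z\in\mu_{2^\infty}$, so $u-1$ divides $F_{--}$.

The four integrands are congruent modulo $2$, and their sum is divisible by $4$. The same is then true of the four series. Since $u-1$ is not a zero divisor modulo $2$, we get $U_1\equiv U_2\equiv U_3\bmod2$. All three are therefore units, by Lemma \ref{unit}. Put $U_4=-(U_1+U_2+U_3)$, which is a unit. As $\beta\equiv1\bmod4$,
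$$F_{++}\equiv-(u-1)(U_1+U_3)-(u+1)U_2\equiv(u+1)U_4\bmod4 .$$
This defines $U_5\in\Lambda$.

By Lemma \ref{pi}, $\varpi=-\beta^f$ with $f\in\Z_2^\times$. When $\chi_2=1$ the character $\lambda_\nu$ is unramified at $\fp^*$, so
$$F_{++}(u_1,1)=(1-\varpi^{-1}u_1^{-f})V(u_1),\qquad\text{where } V(u_1)=\int\lambda_\nu\,d\mu(\fq).$$
Comparing coefficients of $u_1-1$ modulo $2$ shows that $V$ is a unit. Hence $4U_5(-1,1)=(1+\varpi^{-1})V(-1)$ has valuation $2$, and $U_5$ is a unit.
\end{proof}

We can now prove Theorem \ref{main} for $q\equiv7\bmod16$. Let $u_1,u_2\in\mu_{2^\infty}$. Then $F_{-+}$ and $F_{+-}$ do not vanish, as $\beta$ is not a root of unity. The series $F_{--}$ vanishes only for $u=1$, which is the exceptional case. Finally $F_{++}$ has valuation $v(u+1)\le1$ if $u\neq-1$, and valuation $2$ if $u=-1$. The theorem follows from \eqref{int}, Lemma \ref{gal} and \eqref{fact}.

\begin{proof}[Proof of Theorem \ref{twist}]
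For $d\in\mathcal R$, let $\omega_d$ be the character of $K(\sqrt d)/K$, and let $k(d)$ be the number of prime factors of $d$. For $\nu=(\chi,\chi^{-1})$ with $\chi$ even, put $F_d=\int\lambda_\nu\omega_d\,d\mu(d\fq\fp^{*\infty})$. This is a power series in $u_1-1$. We claim that $2^{k(R)+1}$ divides $F_R$ for every $R\in\mathcal R$. If $C$ is the common kernel of the $\omega_d$ with $d\mid R$, then
$$\sum_{d\mid R}F_d\prod_{r\mid R/d}(1+r^{-1})=2^{k(R)}\int_C\lambda_\nu\,d\mu(R\fq\fp^{*\infty}),$$
where $r$ runs over primes. Replacing $\chi$ by $\chi\chi_{-4}$ does not change the last integral modulo $2$. But it makes that integral vanish, because for $\chi$ of finite order all the $\lambda_\nu\omega_d$ are then self-dual of sign $-1$ (note that $d>0$ and $N$ is a square). The claim follows by induction on $k(R)$.

By \cite[Theorem 9.9]{CL}, $L(\bar\phi\omega_R,1)/\Omega_\infty$ has valuation $k(R)-1$. If $R\equiv1\bmod8$, then $F_R(1)$ is this number multiplied by $\Omega_\fp(1-\varpi^{-1})^2$, and so has valuation $k(R)+1$. Thus $F_R$ is $2^{k(R)+1}$ times a unit, and has no zeros. We conclude as before, since Lemma \ref{gal} applies equally to the twists by $\omega_R$.
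\end{proof}

\section{Central derivatives at the exceptional characters}

In this section $q\equiv7\bmod8$ is arbitrary. The following elementary lemma takes the place of the comparison with Liouville's function in \cite{MY}.

\begin{lem}\label{pos}
The function $\mathcal T(x)=\sum_{n\le x,\ n\ \mathrm{odd}}\ve(n)n^{-1}\log(x/n)$ satisfies $\mathcal T(x)\ge\min(\log x,1/2)$ for $x\ge1$.
\end{lem}

\begin{proof}
We have $\mathcal T(x)=\log x$ on $[1,3]$, and $\mathcal T$ increases on $[3,15]$ because $\frac13+\frac15+\dots+\frac1{13}<1$. So let $x>15$. Let $c=1.2703\ldots$ be the sum of Euler's constant and $\log2$, and put $z=xe^{-c}>4.2$. Let $\mathcal H(y)$ be the sum of $1/k$ over odd $k\le y$. For $2j-1\le y<2j+1$, the number $2\mathcal H(y)-\log(2j)-c$ lies between $0$ and $1/(24j^2)$. Hence $|2\mathcal H(y)-\log y-c|\le5/(4y)$ for $y\ge1$. Also $\sum_{n\le z,\ n\ \mathrm{odd}}\ve(n)n^{-1}\mathcal H(z/n)\ge1$, since $1*\ve\ge0$. We replace $\log(x/n)$ by $2\mathcal H(z/n)$ for $n\le z$, and bound the other terms trivially. This gives
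$$\mathcal T(x)\ge2-\frac{5(z+1)}{8z}-\frac cz-\frac{c^2}4>\frac12.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{der}]
Put $\mathcal E(s)=\int_s^\infty e^{-w}dw/w=\int_s^\infty\log(w/s)e^{-w}dw$. As the sign is $-1$, we have
$$\tfrac12L'(\lambda,1)=\sum_\fa\frac{\lambda(\fa)}{\N\fa}\,\mathcal E(s_0\N\fa),\qquad s_0=\frac{2\pi}{qQ}\le\frac\pi{14}.$$
By Lemma \ref{gal}, it suffices to show that the mean of this over all $\lambda\in\Phi(\nu^t)$, $t$ odd, is positive. Only principal ideals prime to $2q$ survive. They have generators $\alpha=x+y\beta$ with $x,y\in\Z$, $x>0$ and $x+y$ odd. The mean of $\chi_1^t(\alpha/\bar\alpha)$ vanishes unless $\chi_1(\alpha/\bar\alpha)=\pm1$, and then $m=\max(2,Q/4)$ divides $x$ or $y$.

By Lemma \ref{pos}, the terms with $y=0$ contribute
$$\int_{s_0}^\infty2\mathcal T(\sqrt{w/s_0})e^{-w}dw\ge\exp(-es_0)>0.54 .$$
For $y>0$, the terms $x\pm y\beta$ together contribute at most $2xk_y(x)$ in absolute value, where $k_y(x)=\mathcal E(s_0n)/n$ with $n=x^2+qy^2$. Put
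$$\mathcal J(s)=\int_s^\infty\mathcal E(w)\frac{dw}w=\frac12\int_s^\infty\log^2(w/s)e^{-w}dw .$$
Since $\log^2w\le\min(4e^{-2}w,(w-1)^2)$ for $w\geq1$, we have $\mathcal J(s)\le\min(2e^{-2}/s,\,e^{-s}/s^2)$. As $k_y$ is decreasing and $Q\le4m$, for every $d\geq1$ we have
$$\sum_{x>0,\ d\mid x}2xk_y(x)\le\frac2d\int_0^\infty2xk_y(x)\,dx\le\frac2d\,\mathcal J\Big(\frac{\pi y^2}{2m}\Big).$$
Take $d=m$ when $y$ is odd, and $d=1$ when $y=jm$. The terms with $y\neq0$ then contribute at most
$$\sum_{y\ \mathrm{odd}}\frac{8e^{-2}}{\pi y^2}+2\sum_{j\ge1}\mathcal J(\pi j^2)<\pi e^{-2}+0.01<0.44 .\qedhere$$
\end{proof}

To deduce Corollary \ref{rank} from the two theorems, note that, by \eqref{fact} and Faltings' isogeny theorem, $\mathrm{Res}_{J/\Q}A$ is isogenous to a product of abelian varieties attached to our newforms. Those with non-zero central value have rank $0$ by \cite[Corollary 14.3]{Ka}. The others have trivial character and a simple zero, so their rank equals their dimension by \cite{GZ} and \cite{KoL}. Thus the rank of $A(J)$ is $\mathrm{ord}_{s=1}L(A/J,s)$. Finally, there are $2^{n-2}$ odd characters modulo $2^n$, and the characters of the $\Z_2^2$-extension have $\chi_1$ and $\chi_2$ even.

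\section{Characters of large conductor}

We now begin the proof of Theorem \ref{main} for large $q$. Implied constants are absolute, and $o(1)$ tends to $0$ as $q\to\infty$, uniformly in $\nu$. By \cite{R1} we may take $\nu\neq1$. Replacing $\lambda(\fa)$ by $\overline{\lambda(\bar\fa)}$ if necessary, we may take $a\ge b$. Then $M=Q$ if $a>b$, and $M\le Q/2$ if $a=b$. In view of Lemma \ref{gal}, we assume for the rest of the paper that
\begin{equation}\label{V}
\nu\text{ is not exceptional, and }L(\lambda,1)=0\text{ for all }\lambda\in\Phi(\nu^t),\ t\text{ odd},
\end{equation}
and we seek a contradiction.

Fix $\lambda\in\Phi(\nu)$. For $n\ge1$ we have $\lambda(n\CO)=\vartheta(n)n$, where $\vartheta$ is the odd Dirichlet character $\ve^\delta\eta$, taken to be zero on even integers. Put
$$L=L(1,\vartheta),\qquad\Sigma(Z)=\sum_{n\geq1}\frac{\vartheta(n)}ne^{-2\pi n^2/Z}.$$
By Siegel's theorem and its classical analogue for complex characters,
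\begin{equation}\label{sieg}|L|\ge(qM)^{-o(1)}.\end{equation}
If $|\sum_{n\le x}\vartheta(n)|\le Cx^c$ for all $x$, with $c=0$ or $1/2$, then partial summation gives
\begin{equation}\label{sig}\Sigma(Z)=L+O(CZ^{(c-1)/2})\qquad(Z>0).\end{equation}

A plane lattice of covolume $V$ has $O(1+R^2/V)$ primitive vectors of length at most $R$. It has $O(R/R_0+R^2/V)$ non-zero vectors of length at most $R$, if none is shorter than $R_0$. We shall apply this to ideals, and also as follows. If $m$ is a power of $2$ with $2\le m\le Q$, then the $\alpha\in\CO$ prime to $2$ with a given value of $\chi_1^m(\alpha/\bar\alpha)$ lie in two lattices
\begin{equation}\label{lat}\alpha\equiv\pm c\bar\alpha\bmod(Q/m)\Z_2\qquad(c\in\Z_2^\times),\end{equation}
each of index $Q/m$ in $\CO$. Finally, $\CO\setminus\Z$ is covered by the annuli
$$\mathcal A_T=\{T\sqrt q/2\le|\alpha|<T\sqrt q\},\qquad T=1,2,4,\dots .$$

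\begin{prop}\label{A}
For large $q$, we cannot have $Q>q^{1/100}$ and $M\le Q^{1/4}$.
\end{prop}

\begin{proof}
Here $a=b$. Put $m=\max(2,M/2)$. By Lemma \ref{root}, $W_{1+ms}=w^sW_1$, where $w=-1$ if $\eta\ne1$, and $w=W_1=1$ if $\eta=1$. Average \eqref{afe}, with $X=Y=\sqrt N$, over all the sets $\Phi(\nu^{1+ms})$. We get $S_1+W_1\overline{S_w}=0$, where
$$S_{\pm1}=\sum_\alpha\frac{\lambda(\alpha\CO)}{|\alpha|^2}\,\Sigma\Big(\frac{\sqrt N}{|\alpha|^2}\Big).$$
Here $\alpha$ runs, up to sign, over the primitive vectors of $\CO$ prime to $2$ with $\chi_1^m(\alpha/\bar\alpha)=\pm1$. By \eqref{lat}, there are $O(1+R^2m/(Q\sqrt q))$ of these with $|\alpha|\le R$.

Since $\Sigma(Z)\ll e^{-1/Z}\log(2+Z)$ and $\sqrt N\le qQ$, the terms with $|\alpha|>Q^{1/4}$ contribute $O(Q^{-1/4}\log Q)$. There are $O(1)$ other terms. By \eqref{sig} and the P\'olya--Vinogradov inequality, each of them equals $\lambda(\alpha\CO)|\alpha|^{-2}L+O(\sqrt{M/Q}\log Q)$. Moreover $|\alpha|\ge\sqrt q/2$ unless $\alpha=\pm1$. Hence both $S_1-L$ and $S_{-1}$ are $O(|L|q^{-1/2}+Q^{-1/4}\log Q)$. As $L$ is real when $\eta=1$, in either case we find $L\ll Q^{-1/4}\log Q$. This contradicts \eqref{sieg}.
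\end{proof}

For larger $M$ we need to count points near a $2$-adic curve. We use a $2$-adic form of Jarn\'ik's determinant argument \cite{J} (compare \cite{HB}).

\begin{lem}\label{count}
Assume that $Q>(\log q)^{10}$ and $M>Q^{1/4}$. Let $n(T)$ be the number of $\alpha\in\mathcal A_T\cap(\CO\setminus\Z)$, prime to $\ff$, with $\theta(\alpha\CO)=1$. Then, with $T_1=\sqrt{Q^*}Q^{1/100}$ and $T$ running over powers of $2$,
$$\sum_{T\le T_1}\frac{n(T)}{T\sqrt q}=o(1).$$
\end{lem}

\begin{proof}
The points counted by $n(T)$ lie on $O(T)$ horizontal lines. Suppose first that $Q^*\le Q^{1/4}$. Then $\chi_1^{8Q^*}(\alpha)=1$, so $\alpha\equiv\pm1$ modulo a power of $\fp$ of norm $\gg Q^{3/4}$. Hence $|\alpha|\gg Q^{3/8}$, and each line contains $O(1+T\sqrt q\,Q^{-3/4})$ of the points. Thus $n(T)/(T\sqrt q)\ll TQ^{-3/8}$, which suffices.

Now suppose that $P=\min(M,Q^*)>Q^{1/4}$. Write $\chi_2^8=\chi_1^{-8c}$ with an integer $c\ge2$. Then $\eta^8=\chi_1^{8(1-c)}$, and a comparison of conductors gives $v(c(c-1))=v(Q/P)$. Our points are prime to $2$ and satisfy
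\begin{equation}\label{curve}\alpha\equiv\pm\bar\alpha^c\bmod(Q/8)\Z_2.\end{equation}
Fix the sign. Take three solutions $\alpha_i$ for which the $z_i=\bar\alpha_i$ are congruent modulo $2^j$, where $j\ge2$. Let $\Delta$ be the determinant with rows $(1,z_i,\alpha_i)$. We claim that, for some unit $w$,
\begin{equation}\label{det}
\Delta\equiv w\,\frac Q{2P}(z_1-z_2)(z_2-z_3)(z_3-z_1)\bmod2^jQ/8 .
\end{equation}
Indeed, to this modulus we may replace $\alpha_i$ by $\pm z_i^c$. The determinant then becomes, up to sign, the product of the differences times the second divided difference of $z^c$. Expand $z^c$ in powers of $z/z_1-1\in4\Z_2$. We have $\binom cn=\binom c2\binom{c-2}{n-2}/\binom n2$, and $v(\binom n2)<2(n-2)$ for $n\ge3$. So the divided difference has the same valuation as $\binom c2$, which proves \eqref{det}.

Next consider the points $\alpha_0+k\gamma$ of a line, with $\gamma$ primitive in $\CO$. We show that an interval of $k$ of length $\sqrt P/4$ contains $O(1)$ solutions. If $\bar\gamma\in\Z_2^\times$, take three solutions with $k$ congruent modulo $4$, and let $j$ be the least valuation of their differences. As $\Delta=0$, \eqref{det} shows that $P/4$ divides the product of two of the differences of the $k$, which is impossible. If $\bar\gamma\notin\Z_2^\times$, then $\gamma\in\Z_2^\times$, and \eqref{curve} shows that any two values of $k$ are congruent modulo $Q/8$. So among any $D$ consecutive points of $\CO$ on a line there are $O(1+D/\sqrt P)$ solutions. Applied to the horizontal lines, this gives
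\begin{equation}\label{c1}n(T)/(T\sqrt q)\ll q^{-1/2}+T/\sqrt P .\end{equation}

On the other hand, write $\alpha=x+y(1+\beta)/2$, and cover $\mathcal A_T$ by $O(\sqrt q)$ squares of side $T$ in the $(x,y)$-plane. For three points of one square, $\Delta/\beta$ is a rational integer of modulus at most $T^2$. Choose the least $j\ge2$ such that $2^{3j}Q/(2P)$ and $2^jQ/8$ both exceed $T^2$. By \eqref{det}, the solutions in one square with $\bar\alpha$ in a given class modulo $2^j$ are collinear. So a square contains
$$\ll\big(1+(T^2P/Q)^{1/3}+T^2/Q\big)\big(1+T/\sqrt P\big)\ll T^{2/3}+TP^{-1/6}Q^{1/50}$$
solutions, because $T^2\le Q^{1+1/50}$. Therefore
\begin{equation}\label{c2}n(T)/(T\sqrt q)\ll T^{-1/3}+Q^{-1/50}.\end{equation}
The lemma follows on using \eqref{c1} for $T\le\min(q,P)^{1/4}$, and \eqref{c2} for the $O(\log Q)$ other values of $T$.
\end{proof}

\begin{prop}\label{B}
For large $q$, we cannot have $Q>(\log q)^{10}$ and $M>Q^{1/4}$.
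\end{prop}

\begin{proof}
Average \eqref{afe} over all the characters $\lambda\theta^s\xi$, with $X=q^\delta Q^*Q^{1/100}$ and $Y=qQ^{99/100}$. We show that the mean is $1+o(1)$.

In the first sum only the principal ideals with $\theta(\alpha\CO)=1$ survive. The unit ideal gives $1+o(1)$. The rational integers $n>1$ satisfy $n\equiv\pm1\bmod M/8$, and give $O(M^{-1}\log qQ)=o(1)$. The other $\alpha$ in the annuli with $T\le T_1$ give $o(1)$ by Lemma \ref{count}. Each annulus with $T>T_1$ gives $O(T\exp(-Q^{1/100}T^2/T_1^2))$, and the sum of these is $o(1)$.

By Lemma \ref{root}(i), the mean of the second term has modulus at most
$$\sum_{\fa\sim\fp^{a-b},\ (\fa,\ff)=1}|\mathcal K(\zeta\bar\theta(\fa))|\,\N\fa^{-1/2}e^{-2\pi \N\fa/Y},$$
where $\mathcal K(z)$ is the mean of $z^s\eta(t)^t$ over $t=1+8s$. As $\eta(t)^t$ has period $M$ in $t$, we have $\mathcal K(z)=0$ unless $z^{M/8}=1$. Also $\mathcal K(z)\ll M^{-1/2}$. To see this, let $m$ be the least power of $2$ with $m^2\ge M$. Then $k\mapsto\eta(1+km)$ is an additive character, and
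$$\eta(t+km)^{t+km}=\eta(t)^t\big(\eta(t)^m\eta(1+m)\big)^k .$$
So the mean over $k$ vanishes unless $\eta(t)^m$ has one particular value, and this holds for a proportion $O(m/M)$ of the $t$.

The number of $\fa$ with $\N\fa\le R^2$ and $\mathcal K(\zeta\bar\theta(\fa))\ne0$ is $O(R+R^2M/(Q\sqrt q))$. If $a>b$, then $M=Q$, and this is the bound for a whole ideal class. If $a=b$, it follows from \eqref{lat}, because $\theta^{M/8}(\alpha\CO)=\chi_1^M(\alpha/\bar\alpha)$. Hence the mean of the second term is
$$\ll M^{-1/2}\Big(\log qQ+\frac MQ\sqrt{Y/q}\Big)\le Q^{-1/8}\log qQ+Q^{-1/200}=o(1).\qedhere$$
\end{proof}

\section{Characters of small conductor}

By Propositions \ref{A} and \ref{B}, we may now assume that $Q\le q^{1/100}$. We recall Burgess's bounds \cite{Bu}. The sum of $\ve$ over $D$ consecutive terms of an arithmetic progression, with difference prime to $q$, has modulus at most $D^{1/2}q^{3/16+o(1)}$. For $D\ge q^{0.25005}$ it is also $O(D^{1-\kappa})$. Here and below, $\kappa$ denotes some positive absolute constant.

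Let $S(\fb)$ be the part of the first sum in \eqref{afe}, with $X=\sqrt N$, which comes from the ideal class of $\fb$. Multiply \eqref{afe} for $\lambda\xi$ by $\bar\xi(\fb)$, and average over $\xi$. By Lemma \ref{root}(i), we obtain
\begin{equation}\label{class}
S(\fb)+W(\lambda)\overline{S(\fp^{a-b}\bar\fb)}=0 .
\end{equation}
Let $\fb$ be a primitive integral ideal (that is, one divisible by no rational prime) of norm $B\le q^{1/3}$. The integral ideals in its class are the $\alpha\bar\fb^{-1}$ with $0\neq\alpha\in\bar\fb$. We have $\lambda(\alpha\bar\fb^{-1})=B^{-1/2}\ve^\delta(\alpha)p(\alpha)\alpha$, where $|p(\alpha)|\le1$ and $p(\alpha)$ depends only on $\alpha\bmod Q\bar\fb$. Separating the terms with $\alpha\in\bar\fb\cap\Z=B\Z$, we get
\begin{equation}\label{split}
S(\fb)=\frac{\lambda(\fb)}B\Sigma\Big(\frac{\sqrt N}B\Big)+S'(\fb),\qquad
S'(\fb)=\frac{\sqrt B}2\sum_{\alpha\in\bar\fb\setminus\Z}\frac{\ve^\delta(\alpha)p(\alpha)}{\bar\alpha}e^{-2\pi|\alpha|^2/(B\sqrt N)} .
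\end{equation}
By \eqref{sig}, with Burgess's bound in the case $\delta=1$,
\begin{equation}\label{sig2}
\Sigma(\sqrt N/B)-L\ll\begin{cases}QB^{1/2}q^{-1/4}&(\delta=0),\\ QB^{1/4}q^{-1/16+o(1)}&(\delta=1).\end{cases}
\end{equation}

If $\delta=0$, then $B\sqrt N\le q^{0.9}$ while $|\alpha|^2\ge q/4$, so that $S'(\fb)\ll q^{-1}$. Suppose that $\delta=1$, and call a coset of $BQ\Z$ in $\bar\fb\setminus\Z$ a \emph{row}. The function $p$ is constant on rows. Each horizontal line contains at most $Q$ rows, so at most $4TQ$ rows meet $\mathcal A_T$. By partial summation along the rows,
\begin{equation}\label{rows}
S'(\fb)\ll q^{-1}+\sum_{T\le\sqrt{BQ}\log q}\frac{\sqrt B}{T\sqrt q}\sum_{\text{rows}}\max\Big|\sum\ve(\alpha)\Big| .
\end{equation}
Here the maximum is over runs of consecutive elements of the row inside $\mathcal A_T$. These runs have length $O(T\sqrt q/B)$, so Burgess's bound gives $S'(\fb)\ll Q^{5/4}B^{1/4}q^{-1/16+o(1)}$. For both values of $\delta$ we conclude that
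\begin{equation}\label{small}
S'(\fb)\ll q^{-1/25},\qquad S(\fb)=\lambda(\fb)L/B+O(q^{-1/25})\qquad(B\le q^{1/100}).
\end{equation}
Write $L_t$ for the number $L$ attached to $\nu^t$. It depends only on $\eta^t$.

\begin{prop}\label{C}
For large $q$, we must have $a=b$, $M=Q/2\ge4$, $Q\le(\log q)^{10}$, and
\begin{equation}\label{phase}
L_t+W_t\overline{L_t}\ll q^{-1/25}\qquad\text{for all odd }t.
\end{equation}
\end{prop}

\begin{proof}
Take $\fb=\CO$ in \eqref{class}, and apply \eqref{small}. If $a>b$, then $\lambda(\fp^{a-b})=0$, so $L\ll q^{-1/25}$, contrary to \eqref{sieg}. Thus $a=b$, and the same computation for $\nu^t$ gives \eqref{phase}. If $\eta=1$, then $L$ is real and $W_1=1$. If $4\le M\le Q/4$, then $t=1+M/2$ has $L_t=L$ and $W_t=-W_1$. In both cases we again get $L\ll q^{-1/25}$. Hence $M=Q/2\geq 4$, and Proposition \ref{B} gives the bound for $Q$.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}

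It remains to exclude the situation of Proposition \ref{C}, in which $Q=q^{o(1)}$. Let $\mathcal P$ be the set of odd primes $\ell$ which split in $K$ and satisfy $\eta(\ell)\ne1$.

\begin{lem}\label{few}
If $\delta=0$, then $\mathcal P$ contains no prime $\ell\le q^{1/3}$. If $\delta=1$, then $\sum_{\ell\in\mathcal P,\ \ell\le q^{0.1666}}1/\ell=o(1)$.
\end{lem}

\begin{proof}
Let $\ell\in\mathcal P$ and $\ell\CO=\fl\bar\fl$, where $\ell\le q^{1/3}$ if $\delta=0$, and $\ell\le q^{1/6}$ if $\delta=1$. Multiply \eqref{class} for $\fb=\fl$ by $\bar\lambda(\fl)$. Since $\lambda(\fl\bar\fl)=\eta(\ell)\ell$, \eqref{split} and \eqref{sig2} give
$$L+\bar\eta(\ell)W_1\bar L\ll q^{-1/50}+\sqrt\ell\,\big(|S'(\fl)|+|S'(\bar\fl)|\big).$$
Subtract \eqref{phase}, and use \eqref{sieg} and $|1-\eta(\ell)|\ge1/Q$. For a suitable choice of $\fl$ above $\ell$, we get
\begin{equation}\label{big}\sqrt\ell\,|S'(\fl)|\ge q^{-o(1)}.\end{equation}
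This is impossible if $\delta=0$. By \eqref{small}, it is also impossible if $\ell\le q^{1/100}$.

So let $\delta=1$, and let $J$ be the number of primes of $\mathcal P$ in $(C,2C]$, where $q^{1/100}\le C\le q^{0.1666}$. We sum \eqref{rows} over the $J$ chosen ideals $\fl$. Fix $T\le\sqrt Cq^{o(1)}$, and put $D=\lceil2T\sqrt q/C\rceil$. Divide the rows meeting $\mathcal A_T$ into $Q$ families, each containing at most one row for each $\fl$ and each horizontal line. In each row choose a point $\alpha_0=(x+y\beta)/2\in\mathcal A_T$. The points of the row in $\mathcal A_T$ are of the form $\alpha_0+k\ell Q$ with $|k|\le D$, and
$$\ve(\alpha_0+k\ell Q)=\ve(n+k),\qquad\text{where }2\ell Qn\equiv x\bmod q .$$

We claim that, within a family, the residues $n$ are more than $3D$ apart modulo $q$. Otherwise, for two different rows, $x\ell'-x'\ell\equiv2kQ\ell\ell'\bmod q$ with $|k|\le3D$. Both sides are $O(QCT\sqrt q)=O(q^{0.8})$, so they are equal. Now $\ell\mid x^2+qy^2$ and $0<|y|<\ell/2$, so $\ell\nmid x$. It follows that $\ell=\ell'$ and $x\equiv x'\bmod\ell$. Then $(y-y')\beta\in\bar\fl$, so $y=y'$, a contradiction.

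Shao \cite[Theorem 1.1]{Sh} has proved the following mean value form of Burgess's bound. If $q^{1/4}\le D'\le q$, and the residues $n_j$ are at least $D'$ apart, then
$$\sum_j\max_{k\le D'}\Big|\sum_{n_j<n\le n_j+k}\ve(n)\Big|^4\le D'^2q^{3/4+o(1)}.$$
We apply this with $D'=3D$ to each family, which has at most $4JT$ rows. By \eqref{big}, \eqref{rows} and H\"older's inequality,
$$J\le q^{o(1)}\sum_TD^{-1}(JT)^{3/4}D^{1/2}q^{3/16}\le J^{3/4}C^{5/8}q^{-1/16+o(1)} .$$
Thus $J/C\le C^{3/2}q^{-1/4+o(1)}\le q^{-0.0001+o(1)}$. Summing over dyadic $C$ completes the proof.
\end{proof}

For odd $n$, let $r(n)$ be the number of primitive ideals of norm $n$, and put $r(n)=0$ for even $n$. For any character $\omega$ modulo $Q$, we have
\begin{equation}\label{dir}
\sum_nr(n)\omega(n)n^{-s}=L(s,\omega)L(s,\ve\omega)/L(2s,\omega^2).
\end{equation}
Put $x_0=q^{0.2501}$. The argument of Vinogradov and Linnik \cite{VL} gives
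\begin{equation}\label{hyp}
\sum_{n\le y}r(n)\omega(n)=c_\omega L(1,\ve)\,y+O(y^{1-\kappa})\qquad(y\ge x_0),
\end{equation}
where $c_\omega=2/\pi^2$ if $\omega$ is principal, and $c_\omega=0$ otherwise. Indeed, the left side is the sum of $\mu(j)\omega(j^2mn)\ve(n)$ over $j^2mn\le y$, where $\mu$ is the M\"obius function. Let $z=y^{1/100000}$. We bound the terms with $j>z$ trivially. For $j,m\le z$ we apply Burgess's second bound to the sum over $n$. For $j\le z<m$ we evaluate the sum over $m$ with error $O(Q)$. This leaves a main term only for principal $\omega$, and there Burgess's bound lets us complete the sum over $n$.

If $\delta=0$, Lemma \ref{few} shows that $r(n)\eta(n)=r(n)$ for all $n\le q^{1/3}$. This contradicts \eqref{hyp} and Siegel's theorem. So $\delta=1$, and $\eta$ is even, of order $d=M/4\ge2$. By \eqref{phase} and \eqref{sieg},
\begin{equation}\label{arg}L_t/\overline{L_t}=-W_t+O(q^{-1/30}).\end{equation}
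Since $W_t\in\mu_Q$, it follows that
\begin{equation}\label{per}W_{t+d}=W_t\qquad\text{for all odd }t.\end{equation}
If $M=8$, then $\eta=\chi_8$ and $L$ is real, so $W_1=W_3=-1$. This contradicts \eqref{Wt}. From now on $M\ge16$.

\begin{lem}\label{shape}
There are real numbers $\mathcal M\ge1$ and $c_\zeta\in[0,0.82/d]$, for $\zeta\in\mu_d$, such that for all odd $t$
$$L_t=\mathcal M\,\frac{L(2,\eta^{2t})}{L(1,\eta^t)}\,\big(1+E_t+o(1)\big),\qquad E_t=\sum_{\zeta\in\mu_d}c_\zeta\zeta^t .$$
\end{lem}

\begin{proof}
By \eqref{hyp} and partial summation, the value at $s=1$ of \eqref{dir} for $\omega=\eta^t$ is
$$\sum_{n\le x_0}\frac{r(n)\eta^t(n)}n+o(1)=\sum_{m\le x_0}\frac{r(m)\eta^t(m)}m\,\mathcal M(x_0/m)+o(1).$$
Here $m$ runs over the integers all of whose prime factors lie in $\mathcal P$, and $\mathcal M(y)$ is the sum of $r(n)/n$ over the $n\le y$ with no prime factor in $\mathcal P$. Put $\mathcal M=\mathcal M(x_0)\ge1$. By Lemma \ref{few}, the sum of $1/\ell$ over the primes $\ell\le x_0$ of $\mathcal P$ is bounded, and the $m$ having a prime factor $\le q^{0.1666}$ contribute $o(\mathcal M)$. The other $m>1$ are primes $\ell\in(q^{0.1666},x_0]$. Let $c_\zeta$ be the sum of $2\mathcal M(x_0/\ell)/(\ell\mathcal M)$ over those with $\eta(\ell)=\zeta$. By the Siegel--Walfisz theorem, $dc_\zeta\le2\log(2501/1666)+o(1)<0.82$.
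\end{proof}

If $n$ is even, a combination of $n$ equally spaced unit vectors with coefficients in $[0,c]$ has modulus at most $c/\sin(\pi/n)$. Hence $|E_t|<0.29$, and
\begin{equation}\label{E}|\arg(1+E_t+o(1))|<0.295 .\end{equation}
Next, $\eta^t$ is even and changes sign under $n\mapsto n+M/2$. Therefore
$$L(1,\eta^t)=\sum_{0<k<M/4,\ k\ \mathrm{odd}}a_k\eta^t(k),\qquad
a_k=\sum_{j\ge0}(-1)^j\Big(\frac1{jM/2+k}-\frac1{(j+1)M/2-k}\Big).$$
The series for $a_k$ alternates with decreasing terms, so
\begin{equation}\label{ak}
0<a_k\le\frac1k-\frac1{M/2-k},\qquad a_1\ge1-\frac4M,\qquad a_k\le\frac{a_1}k .
\end{equation}
Write $L(1,\eta^t)=U_t+V_t$, where $U_t$ collects the terms with $k\equiv\pm1\bmod8$. Put $t'=t+d/2$. Then $\eta^{t'}=\eta^t\chi_8$, and so
\begin{equation}\label{ratio}
\frac{L_t}{L_{t'}}=\frac{U_t-V_t}{U_t+V_t}\cdot\frac{1+E_t+o(1)}{1+E_{t'}+o(1)} .
\end{equation}
We now compare the arguments of the $L_t$ with the root numbers, in three cases.

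\medskip

\noindent\emph{The case $M=16$.} Replacing $\nu$ by an odd power, we may assume that $\eta(5)=i$, so that $\eta(3)=-i$. By \eqref{per} and \eqref{Wt}, $W_1=W_5=iW_1^5$, that is, $W_1^4=-i$. So \eqref{arg} gives $\arg L_1\equiv-\pi/16+o(1)\bmod\pi/4$. On the other hand, $L(2,\eta^2)>0$ and $L(1,\eta)=a_1-ia_3$, where $\frac34\le a_1\le\frac67$ and $\frac2{15}-\frac2{143}\le a_3\le\frac2{15}$. Thus $0.138<\arctan(a_3/a_1)<0.177$. Lemma \ref{shape} and \eqref{E} then give $-0.16<\arg L_1<0.48$. This is a contradiction, since $\pi/16>0.19$ and $3\pi/16>0.58$.

\medskip

\noindent\emph{The case $M=32$.} We may assume that $\eta(5)=\e(1/8)$, so that $\eta(3)=\e(3/8)$, $\eta(7)=i$ and $\eta(9)=-i$. Here $Q=64$. Summing over cosets of $1+8\Z$, we find $g(\chi_j)=8\chi_j(x_j)\e(x_j/64)$ for any integer $x_j$ with $\chi_j(9)=\e(-x_j/8)$. As $x_1+x_2\equiv2\bmod8$, we can take $(x_1,x_2)$ to be one of $(1,1)$, $(5,-3)$, $(3,-1)$, $(-1,3)$. Then
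$$W_1=\e(1/32)z,\qquad z=\eta(q)\chi_1(x_1)\chi_2(x_2),\qquad\eta(q)^4=\chi_8(q)=1 .$$
By \eqref{per} and \eqref{Wt}, $1=W_9/W_1=z^8=\chi_8(x_1x_2)$, which excludes the last two pairs. For the first two pairs $z^4=1$; in the second case this is because $-3\equiv5\cdot9\bmod16$ gives $z^4=\eta^4(5)\chi_2^4(9)=1$. Hence $W_5=-iW_1$, and \eqref{arg} gives $\arg(L_1/L_5)\equiv\pi/4+o(1)\bmod\pi$.

On the other hand, $U_1=a_1+ia_7$ and $V_1=a_3\e(3/8)+a_5\e(1/8)$. By \eqref{ak}, $|V_1/U_1|<1$ and $\mathrm{Im}(V_1/U_1)>0$. So, for $t=1$, the first factor in \eqref{ratio} has argument in $(-\pi/2,0)$. By \eqref{E}, we get $-2.17<\arg(L_1/L_5)<0.59$. This is a contradiction, since $\pi/4>0.78$ and $3\pi/4>2.35$.

\medskip

\noindent\emph{The case $M\ge64$.} Put $m=d/2=M/8$. Then $M\mid m^2$ and $\eta^m=\chi_8$, so \eqref{Wt} gives
$$W_{t'}/W_t=W_1^m\eta(t)^m\eta(1+m/t)^{t+m}=c\,\chi_8(t),\qquad c=W_1^m\eta(1+m).$$
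By \eqref{per}, $c^2=1$. Hence there is an odd residue class $t_0\bmod8$ on which $W_{t'}=-W_t$. For $t$ in this class, \eqref{arg} gives $\arg(L_t/L_{t'})\equiv\pi/2+o(1)\bmod\pi$.

Write $E_t=E^++E^-$, where $E^+$ collects the terms with $\zeta\in\mu_{d/2}$. Then $E_{t'}=E^+-E^-$, and $|E^\pm|\le0.82/(d\sin(2\pi/d))<0.134$. For $|w|<1$ we have $|\arg\frac{1+w}{1-w}|\le2\arctan|w|$. Thus \eqref{ratio} gives
$$\arctan\frac{|V_t|}{|U_t|}+\arctan\frac{0.134}{0.866}\ge\frac\pi4-o(1),$$
and hence
\begin{equation}\label{UV}|V_t|\ge0.73\,|U_t|\qquad\text{for all }t\equiv t_0\bmod8 .\end{equation}

We average \eqref{UV} over $t\equiv t_0\bmod 8$. By orthogonality and \eqref{ak}, the mean of $|V_t|^2$ over all odd $t$ is at most $a_1^2\sum_{k\equiv\pm3\,(8)}k^{-2}<0.181a_1^2$. Since $|V_{-t}|=|V_t|$, the mean of $|V_t|^2$ over our class is at most twice this. So the mean of $|V_t|$ is less than $0.61a_1$.

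The mean of $\mathrm{Re}\,\eta^t(k)$ over our class vanishes unless $\eta(k)^8=1$, that is, unless $k$ is $1$, $m\pm1$ or $2m-1$. For these $k$ it equals $1$, $\pm1/\sqrt2$ and $0$ respectively. By \eqref{ak}, $a_{m-1}+a_{m+1}<0.171$ and $a_1\ge15/16$. So the mean of $|U_t|$ is at least $a_1-0.171/\sqrt2>0.87a_1$. As $0.73\times0.87>0.61$, this contradicts \eqref{UV}.

\medskip

Thus \eqref{V} is impossible for large $q$, and the proof of Theorem \ref{main} is complete.

\end{document}
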